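\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Xn}{X_n^\sim}
\newcommand{\Xu}{X_{uo}^\sim}
\newcommand{\Yu}{Y_{uo}^\sim}
\newcommand{\dd}{^{\rm d}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\title[The uo-dual under linear maps]{The uo-dual and order continuous preduals under linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Leung and Xanthos identified the uo-dual of a Banach lattice in terms of its order, and deduced that the order determines an order continuous predual. We describe the uo-dual of any Banach lattice with a weakly Fatou norm by a formula that involves only the norm. It follows, for arbitrary Banach lattices, that order continuous preduals are preserved by all surjective linear isometries. For atomic order continuous lattices, the uo-dual is even invariant under linear isomorphism. In particular, two Banach spaces with shrinking unconditional bases are isomorphic whenever their duals are. Without atomicity, both the existence and the uniqueness of an order continuous predual can be lost under isomorphisms of distortion arbitrarily close to one.
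\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach lattice. A net $(x_\al)$ in $X$ is \emph{uo-null} if $\abs{x_\al}\wedge y$ order converges to $0$ for each $y\in X_+$. For sequences in a Banach function space, this means convergence to $0$ almost everywhere. The \emph{uo-dual} $\Xu$ consists of the linear functionals that send norm bounded uo-null nets to null nets. We write $\Xn$ for the band of order continuous functionals in $X^*$. The \emph{order continuous part} $X^a$ is the set of those $x$ for which all disjoint sequences in $[0,\abs x]$ are norm null; it is the largest order continuous closed ideal.

The norm is \emph{weakly Fatou} if there is a constant $C$ such that $0\le x_\al\uparrow x$ implies $\norm x\le C\sup_\al\norm{x_\al}$, and \emph{Fatou} if one can take $C=1$. Dual lattices and order continuous lattices have Fatou norms. If $X$ is \emph{monotonically complete}, that is, if bounded increasing positive nets have suprema, then its norm is weakly Fatou \cite[Proposition~2.4.19]{MN}. Our starting point is the following result of Gao, Leung and Xanthos.

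\begin{theorem}[{\cite[Theorem~2.3, Proposition~2.6, Theorem~3.4 and the remark after it]{GLX}}]\label{glx}
Let $X$ and $Y$ be Banach lattices.
\begin{enumerate}
\item $\Xu=(\Xn)^a=\Xn\cap(X^*)^a$.
\item If $Y$ is order continuous, then $(Y^*)_{uo}^\sim=Y$. If, in addition, $X$ is lattice isomorphic to $Y^*$, then $Y$ is lattice isomorphic to $\Xu$.
\item The evaluation map $j:X\to(\Xu)^*$ is a surjective lattice isomorphism iff $X$ is monotonically complete and $\Xu$ separates its points. It is then an isometry iff the norm is Fatou.
\end{enumerate}
\end{theorem}

These statements refer to a fixed order, whereas one Banach space may carry very different orders, as $\ell^2$ and $L^2$ show. Our purpose is to remove the order from the description (1), and to replace the lattice isomorphisms in (2) and (3) by linear maps that need not be positive.

\medskip

In \S2, we express $\Xn$ and $\Xu$ in terms of the norm alone, provided that it is weakly Fatou (Theorem~\ref{metric}). In \S3, we deduce the following, with no hypothesis on $X$. If $X$ is \emph{linearly} isometric to the dual of an order continuous Banach lattice $Y$, then $X=(\Xu)^*$ and the adjoint of the isometry carries $Y$ onto $\Xu$ (Theorem~\ref{predual}).

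In \S4, we prove that linearly \emph{isomorphic} atomic order continuous Banach lattices have isomorphic uo-duals (Theorem~\ref{atomic}). For spaces with shrinking $1$-unconditional bases we obtain the equality $d(Y,Z)=d(Y^*,Z^*)$ of Banach--Mazur distances. In \S5, we show that Theorems~\ref{predual} and~\ref{atomic} have no common generalization, even for isomorphisms of distortion $1+\ep$ between order continuous lattices (Theorems~\ref{noexist} and~\ref{nounique}).

\medskip

The closest earlier result is due to Kalton and Randrianantoanina \cite[Proposition~2.5]{KR}. They showed that surjective isometries of a monotonically complete K\"othe function space with a Fatou norm are $\sigma(X,\Xn)$-continuous. Their proof uses the ball topology of \cite{GK} and needs the unit ball to be closed in $L^0$. The use of weakly unconditionally Cauchy series to identify preduals goes back to Godefroy and Talagrand \cite{GT}; see also \cite{G}. The inequality $\norm{u-2z}\le\norm u$ and the arguments of Lemma~\ref{reflect} come from the theory of u-ideals of Godefroy, Kalton and Saphar \cite{GKS}. That paper also contains a uniqueness theorem for isometric preduals that are strict u-ideals not containing $\ell^1$.

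Two questions are not settled here. We do not prove that isometries preserve $\Xu$ outside the three cases of Corollary~\ref{invariance}. Also, the example in Theorem~\ref{nounique} is nonseparable, and we do not know whether a separable one exists.

\medskip

Background on Banach lattices can be found in \cite{AB,MN}. Three standard facts will be used repeatedly. First, let $J$ be an ideal of $X$, and let $P_J$ be the band projection of $X^*$ onto $(J^\perp)\dd$. Then $P_J^*$ is a band projection on $X^{**}$, and
\begin{equation}\label{PJ}
J\cap[0,x]\uparrow P_J^*x\quad\text{in $X^{**}$ and weak$^*$, for all }x\in X_+.
\end{equation}
Second, let $0\le\phi\in\Xn$ have null ideal $N_\phi$ and carrier $C_\phi=N_\phi\dd$. If $(a_n)$ decreases in $X_+$, then
\begin{equation}\label{inner}
\inf_n\phi(a_n)=\sup\{\phi(z):z\in C_\phi,\ 0\le z\le a_n\text{ for all }n\}.
\end{equation}
Indeed, the differences between the $a_n$ and their positive lower bounds decrease to $0$, and $N_\phi\oplus C_\phi$ is order dense. Third,
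\begin{equation}\label{Xa}
X^a={}^\perp\big((\Xn)\dd\big).
\end{equation}
For ``$\subset$'', note from \eqref{PJ} that the range of $P_{X^a}$ lies in $\Xn$. For ``$\supset$'', a net $x_\al\downarrow0$ in the closed ideal on the right is weakly null, hence norm null by Dini's Theorem.

\section{A metric characterization of the uo-dual}

Let $E$ be a Banach space. A family $(v_i)$ in $E$ is \emph{weakly unconditionally Cauchy} (wuC) if $\sum_i\abs{\psi(v_i)}<\infty$ for all $\psi\in E^*$. Such a family has a weak$^*$ sum in $E^{**}$. These sums form a linear subspace $D(E)\supset E$. For $u\in D(E)$, put
\[
\mathcal Z(u)=\{z\in E:\norm{u-2z}\le\norm u\}.
\]

\begin{definition}
A bounded projection $Q$ on $E^*$ is \emph{admissible} if $Q^*u$ lies in the weak$^*$ closure of $\mathcal Z(u)$ for every $u\in D(E)$. We denote by $\mathfrak n(E)$ the union of the ranges of all admissible projections, and we put
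\[
\mathfrak s(E)=\{\psi\in E^*:\norm{\phi+\psi}=\norm{\phi-\psi}\text{ for all }\phi\in\mathfrak n(E)\}.
\]
\end{definition}

Taking $u\in E$, we see that $\norm{I-2Q}\le1$ whenever $Q$ is admissible. Three lemmas lead to the main result of this section.

\begin{lemma}\label{reflect}
\begin{enumerate}
\item Let $A,B$ be projections on a Banach space such that $I-2A$ and $I-2B$ are contractions. If $AB=0$, then $BA=0$.
\item If $F$ is a projection band in a Banach lattice, then
\[
F\dd=\{w:\norm{v+w}=\norm{v-w}\text{ for all }v\in F\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every $n$, the operator $\big((I-2A)(I-2B)\big)^{2n}=I+4nBA$ is a contraction.

(2) The inclusion ``$\subset$'' is clear. Let $w=w_1+w_2$ belong to the right side, with $w_1\in F$ and $w_2\in F\dd$. The function $\theta(v)=\norm{v+w_2}=\norm{v-w_2}$ on $F$ satisfies $\theta(v+w_1)=\theta(v-w_1)$. Hence $2n\norm{w_1}\le\theta(2nw_1)=\theta(0)$ for all $n$, and $w_1=0$.
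\end{proof}

\begin{lemma}\label{lusin}
For every Banach lattice $X$, the band projection $Q$ of $X^*$ onto $\Xn$ is admissible.
\end{lemma}

\begin{proof}
Let $u$ be the sum of a wuC family $(v_i)$. For $\mu\in X^*_+$, the completion of $X/N_\mu$ under $\mu(\abs\cdot)$ is an AL-space, so it contains no copy of $c_0$. By the Bessaga--Pe\l czy\'nski Theorem \cite[I, Proposition~2.e.4]{LT}, the net of finite partial sums of $(v_i)$ is Cauchy for $\mu(\abs\cdot)$. Thus it converges to $u$ in the locally solid topology $\abs\sigma(X^{**},X^*)$. The same applies to every subfamily.

Put $M(u)=X\cap[0,u^+]$. We claim that
\begin{equation}\label{full}
\sup_{z\in M(u)}\phi(z)=u^+(\phi)\quad\text{for }0\le\phi\in\Xn.
\end{equation}
The set $I_0=\{i:\phi(\abs{v_i})>0\}$ is countable. Let $u_0$ be the sum over $I_0$, so that $\abs{u-u_0}(\phi)=0$. Given $\ep>0$, choose finite sets increasing to $I_0$ whose sums $s_n$ satisfy $\abs{u-s_n}(\phi)\le2^{-n}\ep$. Then $a_n=s_1^+\wedge\dots\wedge s_n^+$ satisfies $\phi(a_n)\ge u^+(\phi)-\ep$. By \eqref{inner}, there is $z\in C_\phi$ with $0\le z\le s_n^+$ for all $n$ and $\phi(z)\ge u^+(\phi)-2\ep$. In the limit,
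\[
z\le u_0^+\le u^++\abs{u-u_0}.
\]
Since $z\perp v_i$ for $i\notin I_0$, we have $z\perp u-u_0$. Hence $z\le u^+$, which proves \eqref{full}.

For any $\psi\in X^*$, the Riesz--Kantorovich Formula and \eqref{full} give
\[
\sup_{M(u)}\psi=\sup_{M(u)}\psi^+\ge\sup_{M(u)}Q\psi^+=u^+(Q\psi^+)\ge(Q^*u^+)(\psi).
\]
So $Q^*u^+$ lies in the weak$^*$ closure of the convex set $M(u)$. Therefore $Q^*u$ lies in that of $M(u)-M(-u)$. Every $z$ in the latter set satisfies $\abs{u-2z}\le\abs u$, and so belongs to $\mathcal Z(u)$.
\end{proof}

For the converse, we reflect a vector alternately by means of the order and by means of an admissible projection, and then average along the resulting path.

\begin{lemma}\label{path}
If $X$ has a weakly Fatou norm, then the range of every admissible projection $Q$ on $X^*$ is contained in $\Xn$.
\end{lemma}

\begin{proof}
Let $J$ be an order dense ideal generated by a disjoint family $(d_\gamma)$ in $X_+$, and put $P=P_J^*$. For $x\in X_+$, formula \eqref{PJ} shows that $Px$ is the sum of the wuC family $\big(x\wedge(n+1)d_\gamma-x\wedge nd_\gamma\big)_{\gamma,\,n\ge0}$. Hence $F:=X+PX\subset D(X)$. Since $J\cap[0,\abs x]\uparrow\abs x$ in $X$, we also have
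\begin{equation}\label{wf}
\norm x\le C\norm{Px}\quad\text{for all }x\in X.
\end{equation}

Every $u\in F$ is a weak$^*$ limit of vectors $u'$ such that
\begin{equation}\label{flip}
u'\in F,\qquad\norm{u'}\le\norm u,\qquad P(u+u')\in J.
\end{equation}
To see this, write $u=Pa+(I-P)b$ with $a,b\in X$. Take $y=y_1-y_2$ with $y_1\in J\cap[0,a^+]$ and $y_2\in J\cap[0,a^-]$, and put $u'=P(2y-a)+(I-P)b$. Then $\abs{u'}\le\abs u$ and $P(u+u')=2y$. As $y_1$ and $y_2$ increase, $u'\to u$ weak$^*$.

Fix $x\in X$, $\psi\in J^\perp$, $n\ge1$ and $\delta>0$, and put $\chi=Q\psi$ and $u_0=x$. Given $u_k\in F$, choose $u_k'$ as in \eqref{flip} with $\abs{(u_k'-u_k)(\chi)}<\delta$. The vector $Q^*u_k'$ takes the value $u_k'(\chi)$ at both $\psi$ and $\chi$. So admissibility yields $z_k\in\mathcal Z(u_k')$ with
\[
\abs{\psi(z_k)-u_k'(\chi)}<\delta,\qquad\abs{\chi(z_k)-u_k'(\chi)}<\delta.
\]
Put $u_{k+1}=2z_k-u_k'\in F$. By induction, $\norm{u_k}\le\norm x$ and $\abs{u_k(\chi)-\chi(x)}\le3k\delta$. Thus $\abs{\psi(z_k)-\chi(x)}\le3n\delta$ for $k<n$. Consider
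\[
z=\frac1n\sum_{k=0}^{n-1}z_k=\frac1{2n}\sum_{k=0}^{n-1}(u_k'+u_{k+1}),\qquad
v=\frac1{2n}\sum_{k=0}^{n-1}(u_k+u_k').
\]
Then $z\in X$, $Pv\in J$ and $z-v=(u_n-u_0)/2n$. By \eqref{wf},
\[
\norm{z-Pv}\le C\norm{P(z-v)}\le C\norm x/n.
\]
As $\psi(Pv)=0$, it follows that $\abs{\chi(x)}\le C\norm\psi\norm x/n+3n\delta$. Letting $\delta\to0$ and then $n\to\infty$, we get $\chi=0$. Thus $Q(I-P_J)=0$, and Lemma~\ref{reflect}(1) gives $Q=P_JQ$.

Now let $\phi=Q\phi$, $x\ge x_\al\downarrow0$ and $\ep>0$. Since $(\ep x-x_\al)^+\uparrow\ep x$, these vectors together with $\{x\}\dd$ generate an order dense ideal. Let $J$ be generated by a maximal disjoint family of positive vectors in this ideal; then $J$ is order dense as well. Put $g=\inf_\al x_\al$ in $X^{**}$, and $h=(g-\ep x)^+$. Then $h\le x$ and $h\perp J$, so $P_J^*h\le h\wedge P_J^*x=0$. Since $\abs\phi=P_J\abs\phi$, we obtain $h(\abs\phi)=0$. Hence
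\[
\lim_\al\abs\phi(x_\al)=g(\abs\phi)\le\ep\abs\phi(x).
\]
As $\ep$ is arbitrary, $\phi\in\Xn$.
\end{proof}

\begin{theorem}\label{metric}
If $X$ is a Banach lattice with a weakly Fatou norm, then
\[
\Xn=\mathfrak n(X),\qquad X^a={}^\perp\mathfrak s(X),\qquad\Xu=\mathfrak n(X)\cap{}^\perp\mathfrak s(X^*).
\]
\end{theorem}

\begin{proof}
Lemmas~\ref{lusin} and~\ref{path} give the first formula. Lemma~\ref{reflect}(2) then gives $\mathfrak s(X)=(\Xn)\dd$, so the second follows from \eqref{Xa}. Since $X^*$ has a Fatou norm, the second formula applies to $X^*$. The third now follows from Theorem~\ref{glx}(1).
\end{proof}

\begin{corollary}\label{invariance}
Let $T:X\to Y$ be a surjective linear isometry between Banach lattices. Then $TX^a=Y^a$. Moreover, $T^*Y_n^\sim=\Xn$ and $T^*\Yu=\Xu$ in each of the following cases:
\begin{enumerate}
\item both norms are weakly Fatou;
\item $X^a$ is order dense in $X$;
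\item $X$ is separable.
\end{enumerate}
\end{corollary}

\begin{proof}
If $x\in X^a$, then $[-\abs x,\abs x]$ is weakly compact. It therefore equals its weak$^*$ closure, which is the corresponding interval of $X^{**}$. Hence $X^a=X\cap(X^{**})^a$. Theorem~\ref{metric} for the biduals now gives $TX^a=Y^a$. Likewise $T^*(Y^*)^a=(X^*)^a$, so it remains to prove that $T^*Y_n^\sim=\Xn$. In case (1), this is Theorem~\ref{metric}.

Put $B(X)=\big((X^a)^\perp\big)\dd$. Then $B(X)\subset\Xn$ by \eqref{Xa}, and $T^*B(Y)=B(X)$ by Lemma~\ref{reflect}(2). By \eqref{PJ}, $X^a$ is order dense iff $B(X)$ separates points. So conditions (2) and (3) both pass from $X$ to $Y$. It is enough to show that each of them forces $B(X)=\Xn$, that is, $\Xn\cap(X^a)^\perp=\{0\}$. This is clear under (2).

Assume (3). Summing a weak$^*$ dense sequence in the positive part of the ball of $(\Xn)\dd$ with weights $2^{-n}$, and using \eqref{Xa}, we find $0\le\psi\in(\Xn)\dd$ with $N_\psi=X^a$. Let $0\le\phi\in\Xn\cap(X^a)^\perp$, $x\in X_+$ and $\ep>0$. Since $\phi\wedge\psi=0$, there are $x_n\in[0,x]$ with $\psi(x_n)+\phi(x-x_n)\le2^{-n}\ep$. By \eqref{inner}, they have a lower bound $z\ge0$ with $\phi(z)\ge\phi(x)-2\ep$. But $\psi(z)=0$, so $z\in X^a$ and $\phi(z)=0$. Thus $\phi=0$.
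\end{proof}

\section{Banach lattices with order continuous isometric preduals}

In the study of preduals, the hypothesis of Theorem~\ref{metric} holds automatically. This follows from the next lemma, whose proof is in the spirit of the arguments with norming hyperplanes in \cite{G}. The projection is not assumed to be positive.

\begin{lemma}\label{levi}
If a Banach lattice $X$ is the range of a contractive projection $\Pi$ on $X^{**}$, then $X$ is monotonically complete and its norm is Fatou.
\end{lemma}

\begin{proof}
Let $(x_\al)$ be a bounded increasing net in $X_+$, with supremum $f$ in $X^{**}$. Put $x=\Pi f$ and $g=f-x$. Since $\Pi g=0$, we have $\operatorname{dist}(z,\R g)=\norm z$ for all $z\in X$. By the Hahn--Banach Theorem, $B_{X^*}\cap\ker g$ is weak$^*$ dense in $B_{X^*}$.

We claim that $w=0$ whenever $w\in X$ and $0\le w\le\abs g$. Fix $m\ge1$ and $\ep>0$, and put $M=\norm{f+mw}$. Choose $\al$ and $0\le\mu\in B_{X^*}$ with $\mu(x_\al+mw)>M-\ep$. The set
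\[
O=\{\psi\in B_{X^*}:\abs\psi(x_\al+mw)>M-\ep\}
\]
is relatively weak$^*$ open, and $(f-x_\al)(\abs\psi)<\ep$ for $\psi\in O$. Hence $\abs{\psi(x_\al-x)}\le\ep$ for $\psi\in O\cap\ker g$, and by density for all $\psi\in O$.

Let $J$ be the ideal generated by $(x_\al-x)^+$, and take $\psi=(2P_J-I)\mu$. Then $\abs\psi=\mu$, so $\psi\in O$ and $\mu(\abs{x_\al-x})=\psi(x_\al-x)\le\ep$. It follows that $\mu(w)\le\abs g(\mu)\le2\ep$. Therefore
\[
m\norm w\le M\le\norm f+(2m+1)\ep.
\]
Letting $\ep\to0$ and then $m\to\infty$ proves the claim.

Since $(x_\al-x)^+\le g^+$, the claim gives $x_\al\le x$. If $y\in X$ is any upper bound of $(x_\al)$, then $(x-y)^+\le g^-$, so $x\le y$. Thus $x=\sup_\al x_\al$ in $X$, and $\norm x\le\norm f=\sup_\al\norm{x_\al}$.
\end{proof}

\begin{theorem}\label{predual}
For a Banach lattice $X$, the following are equivalent.
\begin{enumerate}
\item There are an order continuous Banach lattice $Y$ and a surjective linear isometry $T:X\to Y^*$.
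\item $X$ is contractively complemented in $X^{**}$, and $\Xu$ separates its points.
\item The evaluation map $j:X\to(\Xu)^*$ is a surjective lattice isometry.
\end{enumerate}
Moreover, $T^*Y=\Xu$ for all $Y$ and $T$ as in (1).
\end{theorem}

\begin{proof}
Assume (1). Being isometric to a dual space, $X$ is contractively complemented in $X^{**}$. Its norm is Fatou by Lemma~\ref{levi}. Corollary~\ref{invariance} and Theorem~\ref{glx}(2) yield $\Xu=T^*(Y^*)_{uo}^\sim=T^*Y$. This proves (2) and the last assertion. Lemma~\ref{levi} and Theorem~\ref{glx}(3) show that (2) implies (3). Finally, (3) implies (1) because $\Xu$ is order continuous.
\end{proof}

A lattice isomorphism $T:X\to Y^*$ is an isometry for the equivalent lattice norm $\norm{Tx}$, and this renorming does not change $\Xu$. So the theorem extends the uniqueness statement of Theorem~\ref{glx}(2). Taking $X=Z^*$, we obtain the following.

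\begin{corollary}\label{unique}
If $Y$ and $Z$ are order continuous Banach lattices, then every linear isometry of $Z^*$ onto $Y^*$ is the adjoint of an isometry of $Y$ onto $Z$.
\end{corollary}

\section{Isomorphic invariance for atomic lattices}

Let $X$ be an atomic order continuous Banach lattice. Its normalized atoms $(e_i)$ form a possibly uncountable $1$-unconditional basis. The coordinate functionals $e_i^*$ span an order dense ideal of $(X^*)^a$, so $\Xu$ is their closed linear span. The adjoint of an isomorphism need not preserve this span, as one sees already for $X=\ell^1$. We therefore have to change the isomorphism.

We begin with the separable case. The preliminary perturbation is a back-and-forth argument as in \cite{Gr}, and the blocking is of the kind introduced in \cite{JZ}.

\begin{proposition}\label{separable}
If $X$ and $Y$ are separable atomic order continuous Banach lattices, then $d(\Xu,\Yu)\le d(X,Y)$.
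\end{proposition}

\begin{proof}
We may assume that the spaces are infinite-dimensional and that $U:X\to Y$ is an isomorphism. Let $X_0$ and $Y_0$ be the linear spans of the bases $(e_i)$ and $(f_i)$.

Suppose that $F\subset X_0$ is finite-dimensional, $UF\subset Y_0$ and $e\in X_0\setminus F$. Take $\psi\in F^\perp$ with $\psi(e)=1$, and $y\in Y_0$ close to $Ue$. Then $U+\psi(\cdot)(y-Ue)$ is close to $U$, agrees with $U$ on $F$, and maps $F+\R e$ into $Y_0$. Apply this step alternately to the operator and to its inverse, running through both bases and making the errors summable. In the limit we obtain an isomorphism, arbitrarily close to $U$, that maps $X_0$ onto $Y_0$. So we may assume that $UX_0=Y_0$.

Choose $0=n_0<n_1<\cdots$ such that $Ue_i$ and $U^{-1}f_i$ are supported in $[1,n_{k+1}]$ for $i\le n_k$. Let $P_k$ and $Q_k$ be the coordinate projections of $X$ and $Y$ corresponding to $(n_{k-1},n_k]$. Then
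\begin{equation}\label{tri}
Q_lUP_k=0\quad\text{and}\quad P_lU^{-1}Q_k=0\qquad\text{for }l>k+1.
\end{equation}
Fix $0<r<1$, and define $V:X_0\to Y_0$ and $W:Y_0\to X_0$ by
\[
V=\Big(\sum_lr^{-l}Q_l\Big)U\Big(\sum_kr^kP_k\Big),\qquad
W=\Big(\sum_lr^{-l}P_l\Big)U^{-1}\Big(\sum_kr^kQ_k\Big).
\]
These maps are inverse to each other. Let $\xi_1,\xi_2,\dots$ be independent random signs with mean $r$, and put $\theta_k=\xi_1\cdots\xi_k$. Then $\E\,\theta_k\theta_l=r^{\abs{k-l}}$. By \eqref{tri}, we have on $X_0$
\[
rV=\sum_{k,l}r^{\abs{k+1-l}}Q_lUP_k=\E\Big[\Big(\sum_l\theta_lQ_l\Big)U\Big(\sum_k\theta_{k+1}P_k\Big)\Big].
\]
Thus $\norm V\le\norm U/r$, and similarly $\norm W\le\norm{U^{-1}}/r$. So $V$ extends to an isomorphism of $X$ onto $Y$.

For $n_{l-1}<i\le n_l$, we have $V^*f_i^*=\sum_kr^{k-l}P_k^*U^*f_i^*$. This series converges in norm and its terms are finitely supported. Hence $V^*\Yu\subset\Xu$, and likewise $W^*\Xu\subset\Yu$. Therefore $d(\Xu,\Yu)\le r^{-2}\norm U\norm{U^{-1}}$. Let $r\to1$.
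\end{proof}

For an uncountable basis, the errors in this perturbation can no longer be made summable. The next lemma provides a substitute for \eqref{tri}.

Suppose that a Banach space $X$ carries two orders, each making it an atomic order continuous Banach lattice under an equivalent norm. Suppose also that $X$ is the closed span of separable subspaces $X_\gamma$ which are pairwise disjoint bands for both orders. A \emph{word of length $L$} is a product of $L$ band projections, each belonging to either order. A band projection is \emph{small} if it has finite rank on every $X_\gamma$.

\begin{lemma}\label{return}
For any $L\ge1$ and $\eta>0$, there are small band projections $R_n$, $n\ge1$, with $R_{2n-1}\uparrow I$ in the first order and $R_{2n}\uparrow I$ in the second, such that
\[
\norm{R_lw(I-R_m)R_l}\le2^{-l}\eta
\]
for all $l<m$ and all words $w$ of length at most $L$.
\end{lemma}

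\begin{proof}
Let $\mathcal W$ be the set of words of length $2L+6$ in which the orders alternate, starting with the first. This set is bounded and contains all words of length at most $L+3$. For any choice of $w_\gamma\in\mathcal W$, some $w\in\mathcal W$ agrees with $w_\gamma$ on $X_\gamma$ for every $\gamma$.

Enumerate the normalized atoms of each order in each $X_\gamma$. Put $R_0=0$, take any small $R_1$ of the first order, and suppose that $R_l$ has been chosen. Write $A^\gamma_{ij}$ for the entries of an operator $A$ on $X_\gamma$ in the basis belonging to the order of $R_l$. Put $c_{ij}^\gamma=\sup_{w\in\mathcal W}\abs{w^\gamma_{ij}}$.

For fixed $(i,j)$, there is $w\in\mathcal W$ with $\abs{w_{ij}^\gamma}\ge c_{ij}^\gamma/2$ for all $\gamma$. Consider a block diagonal matrix which has, in each block $\gamma$, only an $(i,j)$ entry, of modulus at most $c_{ij}^\gamma$. It is obtained by multiplying $w$ on both sides by diagonal operators with entries bounded by $2$. So its norm is at most a constant $K$ independent of $(i,j)$.

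Now let $A=R_lw(I-R)R_l$, where $w$ has length at most $L$ and $R$ is a band projection of the other order. Since $A\in\mathcal W$, we have $A_{ij}^\gamma=0$ whenever $c_{ij}^\gamma=0$. For each $\gamma$, the nonzero entries lie in a finite set of positions determined by $R_l$. They tend to $0$, uniformly in $w$, as $R$ increases to the identity on $X_\gamma$. Hence there is a small $R_{l+1}\ge R_{l-1}$, fixing the first $l$ atoms of its order in each $X_\gamma$, such that
\[
\abs{A_{ij}^\gamma}\le K^{-1}2^{-l-i-j}\eta\,c_{ij}^\gamma\quad\text{whenever }R\ge R_{l+1}.
\]
Summing over $(i,j)$ gives $\norm A\le2^{-l}\eta$. This covers odd $m-l$. For even $m-l$, we have $(I-R_m)R_l=0$.
\end{proof}

We shall also use the usual diagonal estimate, obtained by averaging over signs (cf.\ \cite[I, Proposition~1.c.8]{LT}). If $(P_\lambda)$ and $(Q_\lambda)$ are disjoint families of band projections on atomic order continuous lattices $X$ and $Y$, and $U:X\to Y$ is bounded, then $\sum_\lambda Q_\lambda UP_\lambda$ converges strongly and
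\begin{equation}\label{diag}
\Big\lVert\sum_\lambda Q_\lambda UP_\lambda\Big\rVert\le\norm U.
\end{equation}

\begin{theorem}\label{atomic}
If two atomic order continuous Banach lattices $X$ and $Y$ are linearly isomorphic, then so are $\Xu$ and $\Yu$.
\end{theorem}

\begin{proof}
Let $U:X\to Y$ be an isomorphism. There are well-ordered chains of bands $X^\gamma$ and $Y^\gamma=UX^\gamma$, continuous at limit ordinals and increasing from $\{0\}$ to $X$ and $Y$, such that each step adds only countably many atoms. Indeed, every vector has countable support, so at a successor step we may add one atom and close under taking supports of images by $U$ and $U^{-1}$.

Let $P_\gamma$ and $Q_\gamma$ project onto the atoms added at step $\gamma$. The operator $Q_\gamma UP_\gamma$ is the map induced by $U$ on successive quotients, so its inverse is $P_\gamma U^{-1}Q_\gamma$. By \eqref{diag}, $\sum_\gamma Q_\gamma UP_\gamma$ is an isomorphism. Identifying $Y$ with $X$ through it, we are in the setting of Lemma~\ref{return}.

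Take $(R_n)$ from that lemma, with $L$ and $\eta$ to be specified. Put $R_n=0$ for $n\le0$, and $D_n=R_{n+1}-R_{n-1}$. Regard $E_n=D_nX$ as a subspace of the first summand of $X\oplus X$ for even $n$, and of the second for odd $n$. Define operators $s$ and $t$ on $X\oplus X$ by
\[
s|_{E_n}=D_{n+1}:E_n\to E_{n+1},\qquad t|_{E_n}=D_{n-1}:E_n\to E_{n-1}.
\]
By \eqref{diag}, their norms are bounded independently of $L$ and $\eta$. Since $D_n=R_{n+1}D_n=D_n(I-R_{n-1})$ and $D_{n+2}D_n=0$, we have on $E_n$
\begin{equation}\label{relations}
\begin{split}
s^2&=-D_{n+2}\big[(I-R_{n+2})R_{n+1}+(I-R_{n+1})R_n\big]D_n,\\
st+ts-1&=-D_n\big[(I-R_{n+2})R_{n+1}+(I-R_{n-1})R_{n-2}\big]D_n.
\end{split}
\end{equation}

Let $\mathcal I$ be the ideal generated by $s^2$ and $st+ts-1$ in the algebra of formal noncommutative polynomials in $s,t$. Call a polynomial \emph{balanced} if each of its monomials contains $s$ and $t$ equally often. Balanced polynomials preserve every $E_n$.

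\emph{Claim. For each balanced $q\in\mathcal I$, there are $N$, $L_0$ and $C$, independent of $\eta$, such that $\norm{q^N}\le C\eta$ whenever $L\ge L_0$.}

By \eqref{relations}, $q|_{E_n}$ is a linear combination of words, whose number, lengths and coefficients are bounded in terms of $q$. Each word contains a factor $(I-R_m)R_l$ with $l<m$ and $\abs{l-n}\le d$, where $d$ depends only on $q$. Put $N=2d+2$. Each word in the expansion of $q^N|_{E_n}$ then has two such factors with the same $l$. So it contains a subword $R_lw(I-R_m)R_l$ with $l<m$, where the length of $w$ is bounded in terms of $q$. Lemma~\ref{return} gives $\norm{q^N|_{E_n}}\le C'2^{-n}\eta$. The projections onto the $E_n$ are uniformly bounded, so summing over $n$ proves the claim.

Put $a=st$. Then $a^2-a=s(st+ts-1)t-s^2t^2\in\mathcal I$; let $N_1$ be its exponent in the claim. Choose a real polynomial $p$ such that $\lambda^{N_1}$ divides $p(\lambda)$ and $(\lambda-1)^{N_1}$ divides $p(\lambda)-1$. Put $b=p(a)$. Then $b^2-b$ is a multiple of $(a^2-a)^{N_1}$. Modulo $\mathcal I$, we have
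\[
b\equiv st,\qquad1-b\equiv ts,\qquad sts\equiv s,\qquad bs(1-b)\equiv s.
\]
Consequently, the balanced polynomial
\[
q=bs(1-b)tb+(1-b)tbs(1-b)-1\equiv st+ts-1
\]
belongs to $\mathcal I$. Let $N_2$ be its exponent, and fix $L$ large enough for both applications of the claim.

Now $\norm{b^2-b}=O(\eta)$. For small $\eta$, the binomial series defines an idempotent
\[
e=\tfrac12+\big(b-\tfrac12\big)\big(1+4(b^2-b)\big)^{-1/2}
\]
with $\norm{e-b}=O(\eta)$. Put $V=es(1-e)+(1-e)te$. Then
\[
V^2=es(1-e)te+(1-e)tes(1-e)=1+q+O(\eta).
\]
Thus $\norm{(V^2-1)^{N_2}}<1$ for small $\eta$, and $V^2$ is invertible by the Neumann series.

The operators $e$, $V^2$ and $V^{-2}$ preserve each of the finite-dimensional spaces $E_{n,\gamma}=D_nX_\gamma\subset E_n$. Hence $V$ and $V^{-1}=VV^{-2}$ map $E_{n,\gamma}$ into $E_{n-1,\gamma}+E_{n+1,\gamma}$. So $V$ restricts to an isomorphism from the first summand, $X$, onto the second, $Y$. The matrices of this isomorphism and of its inverse have finitely many nonzero entries in each row. Its adjoint therefore maps $\Yu$ onto $\Xu$.
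\end{proof}

\begin{corollary}\label{shrinking}
Let $Y$ and $Z$ be atomic order continuous Banach lattices with order continuous duals. If $Y^*$ and $Z^*$ are linearly isomorphic, then so are $Y$ and $Z$. In the separable case, $d(Y,Z)=d(Y^*,Z^*)$. In particular, Banach spaces with shrinking unconditional bases and isomorphic duals are isomorphic.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{atomic} and Proposition~\ref{separable} to $Y^*$ and $Z^*$, and use Theorem~\ref{glx}(2). The inequality $d(Y^*,Z^*)\le d(Y,Z)$ always holds.
\end{proof}

\begin{example}
Order continuity of the duals is needed. Let $Y=\ell^1(\ell^2)$ and $Z=(\bigoplus_{n,k\ge1}\ell^2_n)_{\ell^1}$. Only $Z$ has the Schur property. Clearly $Z^*$ is complemented in $Y^*$. Also $Y^*$ is complemented in $Z^*$: send $(x_k)$ to the family of initial segments of the $x_k$, and return by taking weak limits along a free ultrafilter in $n$. Both duals are isomorphic to their squares, so Pe\l czy\'nski's decomposition method shows that they are isomorphic.
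\end{example}

\section{Almost isometric counterexamples}

Talagrand \cite{T} constructed a separable dual Banach lattice $X$ with $(X^*)^a=\{0\}$. The next example is inspired by his. Its additional feature is that a change of basis turns it, almost isometrically, into the dual of an order continuous lattice.

\begin{theorem}\label{noexist}
For every $\ep>0$, there are a separable order continuous dual Banach lattice $X$ with $\Xu=\{0\}$, and a Banach space $Y$ with a shrinking $1$-unconditional basis, such that $d(X,Y^*)\le(1+\ep)^2$.
\end{theorem}

\begin{proof}
Let $A_k$, $k\ge1$, be independent events with $\PP(A_k)=1/(k+1)$. Put $h_k=(k+1)\mathbf 1_{A_k}$ and $w_k=(h_k-1)/\sqrt k$. The finite products $w_S=\prod_{k\in S}w_k$ are orthonormal. They span the lattice $F_0$ of functions depending on finitely many $A_k$. Write $\hat f(S)=\E(fw_S)$, and define on $F_0$
\begin{align*}
\norm f&=\max\Big\{\norm f_2,\ \ep\sup_k\big(\E(h_kf^2)\big)^{1/2}\Big\},\\
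\norm f'&=\max\Big\{\norm f_2,\ \ep\sup_k\Big(k\sum_{S\ni k}\hat f(S)^2\Big)^{1/2}\Big\}.
\end{align*}
If $f=a+bw_k$, where $a,b$ depend only on the other events, the two $k$-th terms are $\norm{a+\sqrt k\,b}_2$ and $\norm{\sqrt k\,b}_2$. They differ by at most $\norm f_2$. So each norm is at most $1+\ep$ times the other.

Let $F$ and $Y$ be the completions under $\norm\cdot$ and $\norm\cdot'$. Then $F$ is a Banach lattice for the pointwise order, and we put $X=F^*$. The system $(w_S)$ is a $1$-unconditional basis of $Y$. Since $Y$ embeds in $c_0(\ell^2)$, its dual is separable and the basis is shrinking \cite[I, Theorem~1.c.9]{LT}. Thus $X$ is separable and order complete, hence order continuous \cite[II, Proposition~1.a.7]{LT}.

The pairing $\E(gf)$ embeds $F_0$ in $X$ as a sublattice, with $\norm g_X\le\norm g_2$. This sublattice is dense because the basis is shrinking. So $\mathbf 1$ generates a dense ideal, and is a weak unit of $X$. By the Cauchy--Schwarz inequality, $\norm{h_k}_X\le1/\ep$.

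Let $0\le\phi\in\Xu$. Then $\sum_k\phi(w_k)^2<\infty$, so there are $k_n\ge4^n$ with $\sqrt{k_n}\,\phi(w_{k_n})\to0$. This means that $\phi(h_{k_n})\to\phi(\mathbf 1)$. On the other hand, $\norm{h_{k_n}\wedge\mathbf 1}_X\le2^{-n}$, so $h_{k_n}\wedge\mathbf 1$ order converges to $0$. Since uo-convergence may be tested against a weak unit \cite[Corollary~3.5]{GTX}, the bounded sequence $(h_{k_n})$ is uo-null. Hence $\phi(\mathbf 1)=0$, and $\phi=0$.
\end{proof}

Finally, we show that neither the isometry in Corollary~\ref{unique} nor the atomicity in Corollary~\ref{shrinking} can be dispensed with.

\begin{theorem}\label{nounique}
For every $\ep>0$, there are order continuous Banach lattices $Y$ and $Z$ with order continuous duals such that $d(Y^*,Z^*)\le(1+2\ep)^2$, but $Y$ is not isomorphic to any subspace of $Z$.
\end{theorem}

\begin{proof}
\emph{The spaces.} Let $\Gamma$ have cardinality $\mathfrak c^+$, and put $H=\ell^2(\Gamma)$. Equip $\R^\Gamma$ with the standard Gaussian product measure. Let $g_\beta$ be the coordinates, and put $g_a=\sum_\beta a_\beta g_\beta$ for $a\in H$. Let $\norm\cdot_\Phi$ be the Luxemburg norm of the Orlicz function $\Phi(t)=t\log^{1/4}(e+t)$. By Jensen's inequality, every probability density $x$ satisfies
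\begin{equation}\label{entropy}
\norm x_\Phi\le\max\{1,\E\Phi(x)\}\le\log^{1/4}(e+\E x^2).
\end{equation}
Let $X$ be the space of measurable functions with
\[
\norm x=\norm x_\Phi+\sup_{\norm a\le1}\E\abs{g_ax}<\infty.
\]
By monotone convergence, $X$ is a monotonically complete Banach function space with a Fatou norm. Also $L^2\subset X\subset L^1$.

For $x\in X$, the operator $a\mapsto g_ax$ from $H$ to $L^1$ is weakly compact, so $\{g_ax:\norm a\le1\}$ is uniformly integrable. As $\Phi$ satisfies the $\Delta_2$-condition, $X$ is order continuous. Thus $W=X^*$ is a function space with $L^\infty\subset W\subset L^2$, and $\norm{g_a}_W\le\norm a$.

Put $Z=\Xu=W^a$ and $Y=H\oplus Z$. The ball of $X$ is uniformly integrable, so $L^\infty\subset Z$. By Theorem~\ref{glx}(3), $Z^*=X$ and $Y^*=H\oplus X$.

\emph{The duals are almost isometric.} The map $\kappa x=(\E(g_\beta x))_\beta$ is bounded from $X$ to $H$, and $\kappa g_a=a$. Take a unitary $a\mapsto(a',a'')$ of $H$ onto $H\oplus_2H$, and define
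\[
Ux=\big((\kappa x)',\ x-g_{\kappa x}+g_{(\kappa x)''}\big).
\]
This is an isomorphism of $X$ onto $H\oplus X$, and it restricts to a unitary of $L^2$ onto $H\oplus_2L^2$. The adjoint $U^*:H\oplus W\to W$ is the restriction of the inverse unitary. Hence $U^*(a,f)-f=g_b$ for some $b$ with $\norm b\le2\norm{(a,f)}_2$.

Give $W$ and $H\oplus W$ the equivalent lattice norms
\[
\max\{\norm f_2,\ \ep\norm f_W\}\quad\text{and}\quad\max\{\norm{(a,f)}_2,\ \ep\norm f_W\}.
\]
Then $U^*$ and its inverse have norm at most $1+2\ep$. The new norms are weak$^*$ lower semicontinuous, so they are dual to equivalent lattice norms on $X$ and $H\oplus X$. The latter are order continuous, hence Fatou. By Theorem~\ref{glx}(3), they are in turn dual to the norms induced on $Z$ and $Y$. For these norms, $d(Y^*,Z^*)\le(1+2\ep)^2$.

\emph{The space $H$ does not embed in $Z$.} We return to the original norms. Suppose that $T:H\to Z$ is bounded and injective. The image of each unit vector is a Borel function of countably many coordinates. By the $\Delta$-system lemma \cite[Theorem~II.1.6]{K}, among $\mathfrak c^+$ countable sets there are $\mathfrak c^+$ whose pairwise intersections all coincide. Moreover, a countable power of $\R$ carries only $\mathfrak c$ Borel functions. Hence there are distinct unit vectors $e_1,e_2,\dots$ and disjoint countable sets $A,B_1,B_2,\dots\subset\Gamma$, with each $B_k$ identified with one set $B$, such that
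\[
Te_k(\omega)=f(\omega_A,\omega_{B_k})
\]
for a single square integrable function $f$.

Let $\chi$ be a bounded probability density on $\R^A$, and let $F$ be the function on $\R^B$ obtained by integrating $\chi f$ over $\R^A$. We shall show that $F=0$. As $\chi$ is arbitrary, this gives $f=0$, a contradiction.

Let $\rho\le2$ be a probability density on $\R^B$ with $\E(\rho g_\beta)=0$ for all $\beta\in B$. Put $x_n=\chi(\omega_A)\prod_{k\le n}\rho(\omega_{B_k})$. Under the density $\prod_{k\le n}\rho(\omega_{B_k})$, the contributions to $g_a$ of $B_1,\dots,B_n$ and of the remaining coordinates are independent and centered, and their variances are at most doubled. So $\E\abs{g_ax_n}\le\sqrt2\norm\chi_\infty\norm a$. Together with \eqref{entropy}, this gives $\norm{x_n}=O(n^{1/4})$. Hence
\[
n\abs{\E(\rho F)}=\Big\lvert\E\Big(x_n\sum_{k\le n}Te_k\Big)\Big\rvert\le\norm{x_n}\norm T\sqrt n=O(n^{3/4}),
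\]
and $\E(\rho F)=0$. Taking $\rho=1$ and then $\rho=1+h$, we see that $\E F=0$, and that $\E(hF)=0$ for every bounded $h$ orthogonal to $1$ and to all $g_\beta$. The space $\R\mathbf 1+\{g_b:b\in\ell^2(B)\}$ is closed in $L^1$. By the Hahn--Banach Theorem, $F=g_b$ for some $b\in\ell^2(B)$.

Suppose that $b\ne0$, and regard $g=g_b/\norm b$ as a function of $\omega_{B_1}$. Put
\[
y_k=k^{-1}\chi(\omega_A)\exp(kg-k^2/2).
\]
By \eqref{entropy}, $\norm{y_k}_\Phi=O(k^{-1/2})$. The exponential density shifts $g_a$ by at most $k\norm a$, so $\E\abs{g_ay_k}\le2\norm\chi_\infty\norm a$. Thus $(y_k)$ is bounded in $X$. It tends to $0$ almost everywhere, and $Te_1\in\Xu$, so $\E(y_kTe_1)\to0$. But $\E(y_kTe_1)=\norm b$ for every $k$. Hence $b=0$ and $F=0$, as required.
\end{proof}

\end{document}
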